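\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cone}{cone}
\newcommand{\bG}{\mathbb G}
\newcommand{\bB}{\mathbb B}
\newcommand{\Gr}{\mathbb G_{(r)}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
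\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bu}{\bullet}
\newcommand{\kos}{/\!\!/}
\newcommand{\ul}{\underline}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Support theory for Drinfeld doubles without a quasilogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be any smooth linear algebraic group over a field of characteristic $p>0$. We show that cohomological support classifies the localizing tensor ideals of the stable module categories of the Drinfeld double $D(\Gr)$ and of the extended double $\tilde D(\Gr)$, and that it has the tensor product property for all modules. No quasilogarithm and no bound on $p$ or $r$ is required. The same holds for the double of any solvable infinitesimal group scheme. We deduce that the $\pi$-point pair support of every $\tilde D(\Gr)$-module is the preimage of its cohomological support, which answers a question of Friedlander. The comparison map $\Psi_{\tilde D}$ is a homeomorphism if $p$ does not divide the order of the geometric Picard group of $\bG$, and for reductive $\bG$ this condition is also necessary.
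\end{abstract}

\maketitle

\section{Introduction}

A module over a finite group scheme $G$ has two supports. One is defined by the action of the cohomology ring, and the other by restriction along the $\pi$-points of E.~Friedlander and J.~Pevtsova \cite{FP}. D.~Benson, S.~Iyengar, H.~Krause and J.~Pevtsova \cite{BIKP} proved that the two agree for all modules and that they classify the localizing tensor ideals of the stable module category. The latter property is called \emph{stratification}. Much less is known for Hopf algebras which are not cocommutative.

Let $\bG$ be a connected smooth linear algebraic group over a field $k$ of characteristic $p$. To a module $M$ over the extended Drinfeld double $\tilde D(\Gr)=k[\bG_{(r+1)}]\#k\Gr$, Friedlander \cite{F} attached a subset $\Pi(\tilde D(\Gr))_M$ of a space of $\pi$-point pairs, and he constructed a map
\[
\Psi_{\tilde D}:\Pi(\tilde D(\Gr))\ \to\ \Proj H^\bu(\tilde D(\Gr),k).
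\]
He showed that $\Psi_{\tilde D}$ is a homeomorphism if $\bG$ admits a quasilogarithm and $p^{r+1}>2\dim\bG$ \cite[Thm 6.4]{F}. Under these hypotheses he identified $\Pi(\tilde D(\Gr))_M$ with the cohomological support for three classes of finite dimensional modules, and asked whether this can be done for all of them \cite[Question 8.1]{F}. The strongest later results known to us are those of Friedlander and C.~Negron \cite{FN2} for the double $D(\Gr)$ itself; see also \cite{NP} for Borel subgroups in height one. They prove the tensor product property, classify the thick ideals and construct $\pi$-points. They too assume a quasilogarithm, which identifies the double, as an algebra, with the group algebra of a finite group scheme. For semisimple groups this assumption is satisfied in very good characteristic.

In this paper we remove the quasilogarithm and the numerical bound, and we treat modules of arbitrary dimension. Theorem \ref{thm:main} asserts that $D(\Gr)$ and $\tilde D(\Gr)$ are stratified by their cohomology for every $\bG$, $p$ and $r$. In particular
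\[
\supp(M\otimes N)\ =\ \supp M\cap\supp N
\]
for all modules, and support classifies both the localizing and the thick tensor ideals.

What replaces the quasilogarithm is the group law. Sections \ref{sec:supp}--\ref{sec:crit} concern the smash product $k[H]\#kG$ for any action of one infinitesimal group scheme $G$ on another, $H$. Using the shear $(x,y)\mapsto(x,xy)$ of $H\times H$, Theorem \ref{thm:crit} reduces stratification to a statement about the points of the spectrum which come from the subalgebra $kG$. That statement holds as soon as there are enough equivariant line bundles on $H$. In Section \ref{sec:lines} we obtain these line bundles from the exceptional collections of A.~Samokhin and W.~van der Kallen \cite{SvdK}. This step is a variant of a result of L.~Fargues and P.~Scholze \cite[\S VIII.5]{FSch}, who generate the perfect complexes on the adjoint quotient of a reductive group by representations when $p$ does not divide the torsion of the fundamental group.

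In Section \ref{sec:pi} we return to $\pi$-point pairs. Theorem \ref{thm:preimage} shows that $\Pi(\tilde D(\Gr))_M=\Psi_{\tilde D}^{-1}(\supp M)$ for every $\bG$ and every $M$. Theorem \ref{thm:homeo} shows that $\Psi_{\tilde D}$ is a homeomorphism if $\bG$ has a quasilogarithm or if $p\nmid|\Pic(\bG_{\bar k})|$. This answers Friedlander's question, and it covers all simply connected semisimple groups in all characteristics. One might expect $\Psi_{\tilde D}$ to be a homeomorphism always, but this is false. By Theorem \ref{thm:sharp}, for reductive $\bG$ the condition on the Picard group is necessary, so the statement fails for $PGL_p$ and every $r$. For any $\bG$, twisting by finitely many line bundles restores the projectivity test.

The natural final statement would be stratification for the double of every finite group scheme. We do not prove this. In Section \ref{sec:remarks} we prove it for all solvable infinitesimal group schemes and isolate what remains in the infinitesimal case.

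\section{$D(H,G)$ and its supports}\label{sec:supp}

As in \cite{F}, $H^\bu$ denotes the even part of cohomology if $p>2$ and all of it if $p=2$. Prime ideals are homogeneous. Let $G$ and $H$ be infinitesimal group schemes over $k$, with $G$ acting on $H$ by group automorphisms. We set
\[
R=k[H],\qquad D=D(H,G)=R\#kG,\qquad S=H^\bu(D,k),
\]
and give $D$ the tensor product coalgebra structure. Thus $D(\Gr)=D(\Gr,\Gr)$ and $\tilde D(\Gr)=D(\bG_{(r+1)},\Gr)$. The antipode of $R$ reconciles this with the co-opposite convention of \cite{F}.

There are Hopf algebra maps $kG\to D\to kG$. The letter $V$ always denotes a finite dimensional $G$-module, viewed as a $D$-module. Since the augmentation ideal $R^+$ is nilpotent, every simple $D$-module has this form. The flip gives $V\otimes M\cong M\otimes V$ for every $D$-module $M$. Writing $\ul M$ for $M$ with the same $G$-action and trivial $R$-action, we have the isomorphism of $D$-modules
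\begin{equation}\label{eq:hopf}
R\otimes\ul M\ \xrightarrow{\ \sim\ }\ R\otimes M,\qquad a\otimes m\mapsto\textstyle\sum a_1\otimes a_2m.
\end{equation}

We say that $D$ has \emph{finite type} if, over every extension of $k$, the algebra $S$ is finitely generated and $H^*(D,M)$ is a finite $S$-module for all finite dimensional $M$. This property passes to $D\otimes D$ by the K\"unneth formula. It passes to any Hopf subalgebra $D'$ by Shapiro's lemma, and then $S\to H^\bu(D',k)$ is finite. \emph{Through Section \ref{sec:crit} we assume that $D$ has finite type.}

Let $\cK(D)$ be the homotopy category of complexes of injective $D$-modules. It is compactly generated. Its compact objects form $D^b(\mathrm{mod}\,D)$, and its acyclic complexes form the stable module category \cite{Kr}. We identify modules and bounded complexes with their injective resolutions. The tensor product of any complex with a complex of injectives is a complex of injectives. Thus $\cK(D)$ is monoidal with unit $k$, and it is generated by the modules $V$. An \emph{ideal} is a localizing subcategory closed under all $V\otimes-$. It is then closed under tensoring with any object on either side. We write $\gen X$ for the ideal generated by $X$.

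The ring $S$ acts on $\cK(D)$ by tensoring on the left or on the right. Both actions induce the action by composition on $\Hom^*(V,X)=\Hom^*(k,V^*\otimes X)$. They therefore define the same local cohomology functors of Benson, Iyengar and Krause,
\[
\Gamma_\fp X\cong\Gamma_\fp k\otimes X\cong X\otimes\Gamma_\fp k,\qquad \supp X=\{\fp:\Gamma_\fp X\neq0\}.
\]
We denote by $k\kos\fp$ the tensor product of the cones of a finite set of generators of $\fp$, and by $S^+$ the irrelevant ideal. We use the following facts from \cite{BIK1,BIK2} and \cite[\S7]{BIK3}.

\begin{enumerate}
\item[(K1)] An object $X$ lies in $\Gamma_\fp\cK(D)$ if and only if every $\Hom^*(V,X)$ is $\fp$-local and $\fp$-torsion, if and only if $\supp X\subset\{\fp\}$. This subcategory is generated by the objects $(V\otimes k\kos\fp)_\fp$, each of which is killed by a power of $\fp$. Any $X$ generates the same ideal as the family of all $\Gamma_\fp X$.
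\item[(K2)] If $M$ is compact, $\supp M$ is the support of the $S$-module $\Ext^*_D(M,M)$, and is also the union of the supports of the $\Hom^*(V,M)$. It is contained in $\{S^+\}$ exactly when $M$ is perfect. The support of $k\kos\fp$ is the closure of $\fp$.
\item[(K3)] Let $\varphi:D'\to D$ be a map of Hopf algebras of the above kind. Let $X\in\Gamma_{\fp'}\cK(D')$, and let $\fp\subset S$ be the preimage of $\fp'$. Then $\varphi^*(\Gamma_\fp k)\otimes X\cong X$, while $\varphi^*(\Gamma_\fq k)\otimes X=0$ for $\fq\ne\fp$. The same holds with the tensor factors reversed.
\end{enumerate}

\begin{defn}
The category $\cK(D)$ is \emph{stratified} if each $\Gamma_\fp\cK(D)$ is a minimal nonzero ideal. We call $D$ \emph{stratified} if it has finite type and $\cK(D_K)$ is stratified for every field extension $K/k$.
\end{defn}

\begin{thm}[\cite{BIKP}]\label{thm:bikp}
For every finite group scheme $\Sigma$, the category $\cK(k\Sigma)$ is stratified by $H^\bu(\Sigma,k)$. The $\pi$-support of any $\Sigma$-module $M$ is $\supp M\cap\Proj H^\bu(\Sigma,k)$.
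\end{thm}

\begin{lemma}\label{lem:G}
Let $X\in\Gamma_\fp\cK(D)$, let $\fq=\fp\cap H^\bu(G,k)$, and let $W\in\cK(kG)$. If $\fq\in\supp W$, then $X\in\gen{W\otimes X}$. Otherwise $W\otimes X=0$.
\end{lemma}

\begin{proof}
By (K3), $X\cong\Gamma_\fq k\otimes X$. In the first case $\Gamma_\fq k\in\gen W$ by Theorem \ref{thm:bikp}. In the second case $W\otimes\Gamma_\fq k=0$.
\end{proof}

We record the standard consequences of stratification.

\begin{prop}\label{prop:conseq}
Suppose that $\cK(D)$ is stratified.
\begin{enumerate}
\item $\supp(X\otimes Y)=\supp X\cap\supp Y$ for all $X,Y$.
\item Support identifies the localizing ideals of the stable module category with the subsets of $\Proj S$. It identifies the thick ideals of the stable category of finite dimensional modules with the specialization closed subsets.
\item For a Hopf subalgebra $D'=D(H',G')$ of $D$, the support of $\Res^D_{D'}X$ is the preimage of $\supp X$.
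\end{enumerate}
\end{prop}

\begin{proof}
If $\fp\in\supp X$, then $\Gamma_\fp k\in\gen X$ and hence $\Gamma_\fp Y\in\gen{X\otimes Y}$. This gives the nontrivial inclusion in (1). By (K1), an ideal is generated by the objects $\Gamma_\fp k$ which it contains, and this is the first half of (2). The second half follows from (K2), since a compact object of a localizing subcategory generated by compact objects lies in the thick subcategory which they generate. For (3), let $\fp'$ lie over $\fp$. By (K3), $\Gamma_{\fp'}\Res X\cong\Res(\Gamma_\fp X)\otimes\Gamma_{\fp'}k$. If $\Gamma_\fp X\neq0$, this object generates $\Res(\Gamma_\fp k)\otimes\Gamma_{\fp'}k\cong\Gamma_{\fp'}k\ne0$.
\end{proof}

\section{Points of $\Proj H^\bu(D,k)$}\label{sec:points}

We first show that the category attached to one prime cannot split as a product. This is a form of J.~Carlson's connectedness theorem \cite{Ca}. It is closely related to the connectedness of the fibres of Balmer's comparison map in the symmetric case \cite{Lau,San}.

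\begin{prop}\label{prop:conn}
Let $M$ be a compact object and let $\fp\in\supp M$. Let $\{N_i\}$ be a family of compact objects generating an ideal which contains $\Gamma_\fp k$. Suppose that for each $i$ either $\Gamma_\fp N_i\in\gen M$ or $\Gamma_\fp(M\otimes N_i)=0$. Then $\Gamma_\fp k\in\gen M$.
\end{prop}

\begin{proof}
Let $\cA=\gen{\Gamma_\fp M}\ne0$, and let $\cB$ be the ideal generated by the $\Gamma_\fp N_i$ of the second kind. Together they generate $\Gamma_\fp\cK(D)$, and we must show that $\cB=0$. Either dual $M^\vee$ of $M$ lies in $\gen M$, being a retract of $M^\vee\otimes M\otimes M^\vee$. The same holds for $N_i$. So for every $Z$,
\begin{align*}
\Hom(M\otimes Z,B)&=\Hom(Z,M^\vee\otimes B)=0&&(B\in\cB),\\
\Hom(Z\otimes N_i,A)&=\Hom(Z,A\otimes N_i^\vee)=0&&(A\in\cA,\ N_i\text{ of the second kind}).
\end{align*}
Thus $\cA$ and $\cB$ are mutually orthogonal. Consequently every $X\in\Gamma_\fp\cK(D)$ splits naturally as $X_\cA\oplus X_\cB$. Let $e$ be the projection onto $X_\cA$.

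Suppose $\cB\neq0$. By (K1) there is an object $Y$ with $Y_\cA\ne0\ne Y_\cB$ which is killed by a power of $\fp$. Let $a_1,\dots,a_t$ generate that power, set $C=\bigotimes_i\cone(a_i)$, and let $\eta:k\to C$ be the canonical map. Then $\eta\otimes Y$ is a split monomorphism.

We claim that $\eta$ factors as $k\to C'\xrightarrow{\phi}C$, where $C'$ is compact and $(a_1,\dots,a_t)$-torsion and $\phi_*\Hom^*(k,C')\subset H^*(D,k)\eta$. By induction, choose such a map $\phi_0:C_0'\to C_0$ for $a_2,\dots,a_t$. There is a map $\cone(a_1^n)\to\cone(a_1)$ under $k$ which induces $a_1^{n-1}$ on the third terms of the triangles. For large $n$, $a_1^{n-1}$ kills the $a_1$-power torsion of the noetherian module $\Hom^*(k,C'_0)$. The image of
\[
\Hom^*(k,\cone(a_1^n)\otimes C_0')\to\Hom^*(k,\cone(a_1)\otimes C_0')
\]
then comes from $\Hom^*(k,C_0')$. So $C'=\cone(a_1^n)\otimes C_0'$ satisfies the claim.

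Both $C_\fp$ and $C'_\fp$ lie in $\Gamma_\fp\cK(D)$. By the claim and the naturality of $e$, we have $e\eta_\fp=s\eta_\fp$ for some $s$ in the local ring $(S_\fp)^0$. Hence $(1-e)s\eta_\fp=0$ and $e(1-s)\eta_\fp=0$. One of $s$ and $1-s$ is a unit, so $\eta_\fp$ factors through $(C_\fp)_\cA$ or through $(C_\fp)_\cB$. In the first case $\eta\otimes Y_\cB$ factors through an object of $\cA\cap\cB=0$. In the second case $\eta\otimes Y_\cA$ does. Both contradict the splitting of $\eta\otimes Y$.
\end{proof}

The next lemma uses the connectedness of $G$ in an essential way.

\begin{lemma}\label{lem:inj}
Let $G'\subset G$ be a subgroup scheme and let $D'=D(H,G')$. At most one prime of $H^\bu(D',k)$ lies over a given closed point $\fm$ of $\Proj S$.
\end{lemma}

\begin{proof}
Let $\fm_1,\dots,\fm_t$ be the primes over $\fm$, and assume $t\geq1$. They are closed points. Let $\Coind$ be the right adjoint of restriction to $D'$. It satisfies the projection formula, and $\Coind k=k[G/G']$. This algebra is local, with $G'$-stable nilpotent maximal ideal $J$. For a $D'$-module $X$, the module $\Coind X$ is free over $k[G/G']$ with fibre $X$. Its $J$-adic filtration therefore has $D'$-subquotients $(J^i/J^{i+1})\otimes X$. Hence $\Res\Coind X\in\gen X$.

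Let $V'$ be the sum of the simple $G'$-modules, and set $N_i=\Coind(V'\otimes k\kos\fm_i)$. The $S$-module $\Hom^*(k,N_i)$ has $\Hom^*(k,k\kos\fm_i)$ as a summand, so $\fm\in\supp N_i$. For $i\neq1$ the complex
\[
N_1\otimes N_i\cong\Coind(V'\otimes k\kos\fm_1\otimes\Res N_i)
\]
is perfect by (K2).

The prime $\fm\cap H^\bu(G,k)$ lies in the support of $k[G/G']$, because $t\ge1$. By Lemma \ref{lem:G}, $\Gamma_\fm k$ lies in the ideal generated by $k[G/G']\otimes\Gamma_\fm k=\Coind\Res\Gamma_\fm k$. By (K1) and (K3), this object lies in the ideal generated by the $N_i$. Proposition \ref{prop:conn} now gives $\Gamma_\fm k\in\gen{N_1}$. So $\Gamma_\fm N_i=0$ for $i\ne1$, which forces $t=1$.
\end{proof}

We pass to closed points by the generic point method of \cite{BIKP}.

\begin{lemma}\label{lem:closed}
Suppose that $\Gamma_\fm\cK(D_K)$ is minimal for every algebraically closed $K\supset k$ and every closed point $\fm$ of $\Proj S_K$. Then $D$ is stratified.
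\end{lemma}

\begin{proof}
The hypothesis is preserved by field extension, so it suffices to treat $\cK(D)$. The ideal $\Gamma_{S^+}\cK(D)$ is generated by a perfect complex and hence by $D$. For a nonzero object $X$ of this ideal, $D\otimes X$ is a nonzero sum of shifts of $D$. So this ideal is minimal.

Let $\fp\neq S^+$ have graded residue field $k(\fp)$. Choose $a_0,\dots,a_d\in S$ of equal degree which give a Noether normalization of $S/\fp$. Set $K_0=k(t_1,\dots,t_d)$ and $b_i=a_i-t_ia_0$, and let $K$ be an algebraic closure of $K_0$.

For $0\neq X\in\Gamma_\fp\cK(D)$, each $E=\Hom^*(V,X)$ is a module over the graded field $L=k(a_1/a_0,\dots,a_d/a_0)[a_0^{\pm1}]$. The $b_i$ form a regular sequence in $K_0\otimes L$ with quotient $L$. They are therefore regular on $K_0\otimes E$, with quotient $E$. It follows that the map from $X$ to the iterated cone $X_{K_0}\kos b$ is an isomorphism in $\cK(D)$. Set $X'=K\otimes_{K_0}(X_{K_0}\kos b)$. Over $k$, this is a sum of copies of $X$.

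The object $X'$ is $(\fp,b)$-torsion, and $a_0$ acts invertibly on it. Its support is therefore contained in the set of primes of
\[
(S_K/(\fp,b))[a_0^{-1}]=K\otimes_{K_0}k(\fp),
\]
which is a finite set of closed points. Some $E$ contains a shift of $k(\fp)$, and $\Hom^*(V_K,X')=K\otimes_{K_0}E$. So the support of $X'$ is this whole set.

Now let $M,N\in\Gamma_\fp\cK(D)$ be nonzero. The hypothesis gives $N'\in\gen{M'}\subset\gen{M_K}$. Restricting scalars to $k$ gives $N\in\gen M$.
\end{proof}

\section{A criterion for stratification}\label{sec:crit}

For a prime $\fq$ of $H^\bu(G,k)$, let $\fq_0\subset S$ be its preimage under restriction to $kG$. Since $\Ext_D^*(\soc R,R)=H^*(G,k)$, we have $\fq_0\in\supp R$. The following theorem shows that only these primes need to be examined.

\begin{thm}\label{thm:crit}
The Hopf algebra $D$ is stratified if and only if, over every algebraically closed extension of $k$,
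\begin{equation}\label{eq:crit}
\Gamma_{\fq_0}k\in\gen R\qquad\text{for all closed points }\fq\in\Proj H^\bu(G,k).
\end{equation}
\end{thm}

\begin{proof}
The condition is necessary because $\fq_0\in\supp R$. For the converse, Lemma \ref{lem:closed} allows us to assume that $k$ is algebraically closed and to consider a closed point $\fm$ of $\Proj S$. Let $M,N\in\Gamma_\fm\cK(D)$ be nonzero, and set $\fq=\fm\cap H^\bu(G,k)$. We must show that $N\in\gen M$.

Suppose first that $\fq$ is the irrelevant ideal. By Lemma \ref{lem:G}, $M$ and $N$ generate the same ideals as $\Coind_R^D\Res M$ and $\Coind_R^D\Res N$ respectively. By Lemma \ref{lem:inj}, the nonzero objects $\Res M$ and $\Res N$ are supported at the same single prime of $H^\bu(R,k)$. The algebra $R$ has the form $k[x_1,\dots,x_n]/(x_i^{p^{e_i}})$, so it is the group algebra of an abelian $p$-group. As $R$ is local, its ideals and supports do not depend on the coproduct. Theorem \ref{thm:bikp} gives $\Res N\in\gen{\Res M}$, and thus $N\in\gen M$.

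Suppose now that $\fq$ is a closed point. Set $D_2=D(H\times H,G)=(R\otimes R)\#kG$ and $S_2=H^\bu(D_2,k)$. Consider the Hopf algebra maps $\mu,\epsilon_1,\epsilon_2:D_2\to D$ and $j:D\to D_2$ which are the identity on $kG$ and satisfy
\[
\mu(a\otimes b)=ab,\quad \epsilon_1(a\otimes b)=a\,\epsilon(b),\quad\epsilon_2(a\otimes b)=\epsilon(a)\,b,\quad j(b)=1\otimes b.
\]
The algebra map $\tau=(\mu\otimes\epsilon_2)\Delta:D_2\to D\otimes D$ is the composite of two maps. The first is the shear automorphism $a\otimes b\mapsto\sum ab_1\otimes b_2$ of $D_2$. The second is the inclusion of $D_2$ in $D\otimes D=D(H\times H,G\times G)$ given by the diagonal $G\subset G\times G$. Hence
\[
X\ =\ \mu^*M\otimes\epsilon_2^*N
\]
is a complex of injective $D_2$-modules. Moreover, by Lemma \ref{lem:inj}, the finite map $\Proj S_2\to\Proj(S\otimes S)$ induced by $\tau$ is injective on closed points.

\emph{Step 1: the support of $X$.} Let $\fn\subset S_2$ be the preimage of $\fm$ under $j^*:S_2\to S$. We claim that $\supp X\subset\{\fn\}$. By (K3), any $\fn'\in\supp X$ lies over $\fm$ under both $\mu^*$ and $\epsilon_2^*$.

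Let $x$ be a nonzero $k$-point of the affine cone of $\fn'$. Its two images in $\Spec S$ have the form $t_1\cdot v$ and $t_2\cdot v$. Here $v$ is a fixed nonzero point of the cone of $\fm$, and scalars act with weight half the degree if $p>2$ and the degree if $p=2$. These two points have the same image in $\Spec H^\bu(G,k)$. By \cite[Thm 1.5]{FSus}, $H^\bu(G,k)$ is finite over a subalgebra generated in degrees of the form $2p^i$. One of these generators does not vanish at $v$. So $t_1$ and $t_2$ have a common $p$-power power, and $t_1=t_2$.

Since $\mu j=\epsilon_2j=\mathrm{id}$, the point $x$ and the image of $t_1\cdot v$ under $\Spec j^*$ have the same image in $\Spec(S\otimes S)$. By injectivity they define the same point $\fn$ of $\Proj S_2$. This proves the claim.

\emph{Step 2: applying the hypothesis.} The map $\epsilon_1j$ is the composite $D\to kG\to D$, so $\fn$ lies over $\fq_0$ under $\epsilon_1^*$. By (K3) and \eqref{eq:crit},
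\begin{equation}\label{eq:X}
X\ \cong\ \epsilon_1^*(\Gamma_{\fq_0}k)\otimes X\ \in\ \gen{\epsilon_1^*R\otimes X}.
\end{equation}

\emph{Step 3: returning to $D$.} Let $\Phi$ send a $D_2$-module to its subspace killed by $R^+\otimes1$. This functor is right adjoint to $\epsilon_2^*$, so it preserves injectives. It commutes with direct sums and with $V\otimes-$. It thus induces an exact functor $\cK(D_2)\to\cK(D)$ which carries $\gen Y$ into $\gen{\Phi Y}$. Applying \eqref{eq:hopf} to the first factor of $R\otimes R$, we find
\[
\Phi(\epsilon_1^*R\otimes X)\ \cong\ \soc R\otimes j^*X\ =\ \soc R\otimes M\otimes N.
\]
On the other hand, $R\otimes1$ acts on $X$ through $M$ alone. So $\Phi X=W\otimes N$, where $W=\Hom_R(k,M)\in\cK(kG)$. Now \eqref{eq:X} gives $W\otimes N\in\gen{M\otimes N}\subset\gen M$.

Finally, $\Hom^*_G(V,W)=\Hom^*_D(V,M)$ for all $V$, so $\supp W=\{\fq\}$. By Lemma \ref{lem:G}, $N\in\gen{W\otimes N}\subset\gen M$.
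\end{proof}

A \emph{line bundle} is a $D$-module $\cL$ which is free of rank one over $R$. The functor $\cL\otimes_R-$ is an autoequivalence of $\cK(D)$ which commutes with tensoring by objects of $\cK(kG)$.

\begin{cor}\label{cor:lines}
Suppose that, over every algebraically closed extension of $k$, each $\Gamma_{\fq_0}k$ lies in the ideal generated by the line bundles. Then $D$ is stratified.
\end{cor}

\begin{proof}
We verify \eqref{eq:crit} by applying Proposition \ref{prop:conn} to $M=R$ and the family of line bundles. If $\fq\notin\supp\ul\cL$, then $\Gamma_{\fq_0}(R\otimes\cL)=0$ by \eqref{eq:hopf} and Lemma \ref{lem:G}.

Suppose that $\fq\in\supp\ul\cL$. The $R$-module $\Hom_k(R,k)=kH$ is freely generated by an integral, which spans a $G$-stable line. So the $G$-module dual to $\cL$ is $\cL^{-1}$ twisted by a character, and $\fq\in\supp\ul{\cL^{-1}}$. Theorem \ref{thm:bikp} and \eqref{eq:hopf} give
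\[
\Gamma_\fq k\otimes R\ \in\ \gen{\ul{\cL^{-1}}\otimes R}\ \subset\ \gen{\cL^{-1}}.
\]
Applying $\cL\otimes_R-$, we get $\Gamma_\fq k\otimes\cL\in\gen R$. Hence $\Gamma_{\fq_0}\cL\in\gen R$.
\end{proof}

\section{Stratification for $D(\Gr)$ and $\tilde D(\Gr)$}\label{sec:lines}

Let $\bG$ be a connected smooth linear algebraic group, acting on itself by conjugation. A quasilogarithm gives, near the identity $e$, a Koszul resolution of the skyscraper sheaf $k_e$ by sheaves $\cO_\bG\otimes V$. We show that a similar statement holds for every $\bG$ once line bundles are allowed.

Suppose that $k$ is algebraically closed. Let $\bar\bG$ be the quotient of $\bG$ by its radical, and let $\bG'\to\bar\bG$ be the simply connected cover, with kernel $Z$. The direct image of $\cO_{\bG'}$ is a sum of conjugation equivariant line bundles indexed by the characters $\lambda$ of $Z$. We write $\cL_\lambda$ for these line bundles and for their pullbacks to $\bG$.

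\begin{prop}\label{prop:resolve}
Let $k$ be algebraically closed. In the bounded derived category of $\bG$-equivariant coherent sheaves on $\bG$, the sheaf $k_e$ lies in the thick subcategory generated by the $\cL_\lambda\otimes V$, with $V$ a finite dimensional $\bG$-module.
\end{prop}

\begin{proof}
Choose corresponding Borel subgroups $\bB,\bar\bB,\bB'$ of $\bG,\bar\bG,\bG'$, and let $x$ be the base point of $\mathcal F=\bG'/\bB'$. By \cite[Thm 1.5 and \S1.2]{SvdK}, $D^b(\mathrm{Coh}\,\mathcal F)$ has a full exceptional collection $E_1,\dots,E_m$ whose members are associated to bounded complexes of finite dimensional $\bB'$-modules. In particular, each $E_i$ is $\bG'$-equivariant and is built from equivariant line bundles.

Start with $Y=k_x$. For $i=m,m-1,\dots,1$, replace $Y$ by the cone of the $\bB'$-equivariant evaluation map $\RHom_{\mathcal F}(E_i,Y)\otimes E_i\to Y$. The final object is right orthogonal to every $E_i$, so it is zero. Thus $k_x$ is built, $\bB'$-equivariantly, from line bundles twisted by characters $k_\nu$ of $\bB'$.

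The flat map $\bG'\to\mathcal F$ is equivariant for conjugation by $\bB'$. Pulling back shows that $\cO_{\bB'}$ lies in the thick subcategory generated by the $\cO_{\bG'}\otimes k_\nu$. Push this forward to $\bar\bG$, where $\cO_{\bar\bB}$ is a summand of the image of $\cO_{\bB'}$. Take invariants under the diagonalizable group $Z\subset\bB'$, and pull back along the flat map $\bG\to\bar\bG$. We conclude that $\cO_\bB$ lies in the $\bB$-equivariant thick subcategory generated by the $\cL_\lambda\otimes k_\nu$, where $\nu$ now runs over the characters of $\bB$.

The group $\bB$ has a chain of smooth connected normal subgroups whose successive quotients are $\bG_a$ or $\bG_m$. Each member is cut out in the preceding one by a semi-invariant nonzerodivisor. So $k_e$ lies in the same thick subcategory. Now apply $R\mathrm{ind}_\bB^\bG$. By the tensor identity and Kempf's theorem \cite[I.4.8, II.4.5]{J}, this functor fixes $k_e$ and sends $\cL_\lambda\otimes k_\nu$ to $\cL_\lambda\otimes R\mathrm{ind}_\bB^\bG k_\nu$. The complex $R\mathrm{ind}_\bB^\bG k_\nu$ has finite dimensional total cohomology, and the result follows.
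\end{proof}

Now let $k$ be arbitrary. Let $H\subset\bG$ be an infinitesimal normal subgroup scheme, and let $G\subset H$ act by conjugation. Set $Q=\cO_{\bG,e}$ and $T=Q\#kG$. Let $f_1,\dots,f_n$ be a regular system of parameters of $\bG/H$ at the identity. Since $G$ acts trivially on $\bG/H$, the $f_i$ form a central regular sequence in $T$, and $D=T/(f)$. Set
\[
\Xi\ =\ D\otimes^{\mathbf L}_Tk\ =\ R\otimes_Q^{\mathbf L}k\ \in\ D^b(\mathrm{mod}\,D).
\]
The first assertion below is essentially the finite generation theorem of \cite{FN1}. The resolution used to prove it is the standard one from commutative algebra \cite{AB}.

\begin{prop}\label{prop:chi}
There are classes $\chi_1,\dots,\chi_n\in H^2(D,k)$ which restrict to zero on $kG$ and have the following properties.
\begin{enumerate}
\item For finite dimensional $M$, $H^*(D,M)$ is finite over $H^\bu(G,k)[\chi_1,\dots,\chi_n]$. In particular, $D$ has finite type.
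\item Every $(\chi_1,\dots,\chi_n)$-torsion object of $\cK(D)$ lies in $\gen\Xi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal E=T\otimes\Lambda(y_1,\dots,y_n)$, with $dy_i=f_i$, be the Koszul dg algebra. It is quasi-isomorphic to $D$. Let $F\to k$ be a semifree resolution over $\mathcal E$, so that $\bar F=F/(f)F$ represents $\Xi$. Let $U$ be the graded dual of $k[\chi_1,\dots,\chi_n]$, and set
\[
P=U\otimes\bar F,\qquad d_P=1\otimes d_{\bar F}+\textstyle\sum_i\chi_i\otimes y_i.
\]
This complex computes $k\otimes^{\mathbf L}_{\Lambda(y)}\bar F\simeq D\otimes_{\mathcal E}F\simeq k$. It is therefore a projective resolution of $k$ over $D$. The commuting chain maps $\chi_i$ of $P$ define the required classes. A $kG$-projective resolution of $k$ maps to $F$, and so to the subcomplex $\bar F\subset P$, which is killed by the $\chi_i$. Hence these classes restrict to zero on $kG$.

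Let $P_j\subset P$ be the joint kernel of $\chi_1,\dots,\chi_j$. Then $P_0=P$ and $P_n=\bar F$, and there are exact sequences compatible with all the $\chi_i$,
\begin{equation}\label{eq:Pj}
0\to P_j\to P_{j-1}\xrightarrow{\chi_j}P_{j-1}[2]\to0.
\end{equation}
The module $\Hom^*(P_n,M)=\Ext^*_T(k,M)$ is the abutment of a spectral sequence with $E_2=H^*(G,\Ext^*_Q(k,M))$. Since $Q$ is regular, $\Ext_Q^*(k,M)$ is finite dimensional. So the abutment is finite over $H^\bu(G,k)$ by \cite{FSus}. Assertion (1) follows from \eqref{eq:Pj} by descending induction and the graded Nakayama lemma.

Let $X\ne0$ be $\chi$-torsion, and choose $V$ with $\Hom^*(k,V\otimes X)\neq0$. By \eqref{eq:Pj} and induction on $j$, each $\Hom^*(P_j,V\otimes X)$ is $\chi$-torsion and nonzero. Thus $X$ is not right orthogonal to $\gen\Xi$.

Now take any $\chi$-torsion $X$, and form the triangle $X'\to X\to X''$ with $X'\in\gen\Xi$ and $X''\in\gen\Xi^\perp$. Both subcategories are localizing, because $\Xi$ is compact. The telescope $X''[\chi_i^{-1}]\cong X'[\chi_i^{-1}][1]$ lies in both of them, so it vanishes. Hence $X''$ is $\chi$-torsion, and so $X''=0$ by the preceding paragraph. This proves (2).
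\end{proof}

\begin{thm}\label{thm:main}
Let $H$ be an infinitesimal normal subgroup scheme of a smooth linear algebraic group $\bG$, and let $G\subset H$ act by conjugation. Then $D(H,G)$ is stratified. In particular, the conclusions of Proposition \ref{prop:conseq} hold for $D(\Gr)$, for $\tilde D(\Gr)$, and for all $k[\bG_{(r+s)}]\#k\Gr$, with no restriction on $\bG$, $p$, $r$ or $s\geq0$.
\end{thm}

\begin{proof}
We may assume that $\bG$ is connected. Finite type is Proposition \ref{prop:chi}(1). Extend $k$ to an algebraically closed field. Restrict the equivariance in Proposition \ref{prop:resolve} to $G$, localize at $e$, and apply $R\otimes^{\mathbf L}_Q-$. This shows that
\begin{equation}\label{eq:Xi}
\Xi\ \text{ lies in the thick subcategory generated by the }\ \cL_\lambda|_H\otimes V.
\end{equation}
Every $\fq_0$ contains the $\chi_i$, so $\Gamma_{\fq_0}k\in\gen\Xi$ by Proposition \ref{prop:chi}(2). Now apply Corollary \ref{cor:lines}.
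\end{proof}

\section{The image of $\Psi_{\tilde D}$}\label{sec:pi}

In this section $\bG$ is connected, $G=\Gr$ with $r\geq1$, and $H=\bG_{(r+1)}$. We write $\tilde D=D(H,G)$, and we keep the notation $R$ and $S$. Let
\[
O=k[H/G]\otimes kG\ \subset\ \tilde D .
\]
As an algebra, $O$ is the group algebra of $\bG_{a(1)}^n\times G$, where $n=\dim\bG$. A $\pi$-point pair $(\alpha_K,\beta_K)$ gives a $\pi$-point $\alpha_K+\beta_K:K[t]/t^p\to O_K$ of this group scheme, and every equivalence class of $\pi$-points arises in this way \cite[Prop 3.7]{F}. Two pairs are equivalent if they detect the non-projectivity of the same finite dimensional $\tilde D$-modules. The set $\Pi(\tilde D)_M$ consists of the classes of pairs for which $(\alpha_K+\beta_K)^*M_K$ is not projective. The closed subsets of $\Pi(\tilde D)$ are the $\Pi(\tilde D)_M$ with $M$ finite dimensional. The map $\Psi_{\tilde D}$ is induced by the finite map $\iota:\Proj H^\bu(O,k)\to\Proj S$.

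\begin{thm}\label{thm:preimage}
For every $\bG$, $p$ and $r$, the map $\Psi_{\tilde D}$ is a homeomorphism onto the closed subset $\operatorname{im}\iota$. For every $\tilde D$-module $M$,
\[
\Pi(\tilde D)_M\ =\ \Psi_{\tilde D}^{-1}(\supp M).
\]
\end{thm}

\begin{proof}
The construction of the $\chi_i$ applies equally to $\cO_{\bG/G,e}\otimes kG\to O$ and is natural. So the $\chi_i$ restrict on $O$ to the standard degree two classes of the truncated polynomial algebra $k[H/G]$. Hence $H^\bu(G,k)[\chi]\to H^\bu(O,k)$ induces a bijection on spectra, and $\iota$ is injective; compare \cite[Prop 5.6]{F}.

The functors $V\otimes-$ are the same for the two coproducts on $O$, so both coproducts define the same supports. Let a pair represent the prime $\fp'$ of $H^\bu(O,k)$. By Theorem \ref{thm:bikp}, $(\alpha_K+\beta_K)^*M_K$ is not projective exactly when $\fp'\in\supp\Res_OM$. By Theorem \ref{thm:main} and Proposition \ref{prop:conseq}(3), this holds exactly when $\iota(\fp')\in\supp M$. The supports of finite dimensional modules are precisely the closed subsets of $\Proj S$. It follows that $\Pi(\tilde D)$ is $\Proj H^\bu(O,k)$ as a topological space, and both assertions follow.
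\end{proof}

It remains to determine how much of $\Proj S$ is reached by $\pi$-point pairs.

\begin{thm}\label{thm:homeo}
\leavevmode
\begin{enumerate}
\item Let $k$ be algebraically closed. A $\tilde D$-module $M$ is projective if and only if $\Pi(\tilde D)_{\cL_\lambda|_H\otimes_RM}=\emptyset$ for all $\lambda$.
\item Let $k$ be arbitrary. Suppose that $p\nmid|\Pic(\bG_{\bar k})|$ or that $\bG$ admits a quasilogarithm. Then $\Psi_{\tilde D}$ is a homeomorphism onto $\Proj S$, and it identifies $\Pi(\tilde D)_M$ with $\supp M\cap\Proj S$ for every module $M$. Moreover, $M$ is projective if and only if $\Pi(\tilde D)_M=\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
Surjectivity of $\iota$ is unaffected by field extension, so we may take $k$ algebraically closed throughout. Let $g_1,\dots,g_n$ be a regular system of parameters of $\bG/G$. Then $g_1^p,\dots,g_n^p$ is one for $\bG/H$. Carry out the construction of Proposition \ref{prop:chi} for both sequences. We write $\mathcal E,F,\Xi$ for the objects attached to $g$ and $D(\Gr)$, and $\mathcal E',F',P'$ for those attached to $g^p$ and $\tilde D$.

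The map $\mathcal E'\to\mathcal E$ sending $y_i'$ to $g_i^{p-1}y_i$ gives a comparison map $F'\to F$. The $y_i'$ act as zero on $\bar F=F/(g)F$. So the composite $P'=U\otimes\bar F'\to\bar F'\to\bar F$, in which the first map is projection to the degree zero part of $U$, is a chain map over $k$. Thus $k$ is a retract of $\Xi$ in $D^b(\mathrm{mod}\,\tilde D)$. Applying \eqref{eq:Xi} to $D(\Gr)$, we find that $k$ lies in the thick subcategory generated by the $\tilde D$-modules
\begin{equation}\label{eq:gens}
\cL_\lambda|_G\otimes V\ \cong\ \cL_\lambda|_H\otimes_R\Ind_O^{\tilde D}V.
\end{equation}
These modules therefore generate $D^b(\mathrm{mod}\,\tilde D)$.

If all the sets in (1) are empty, then every $\cL_\lambda|_H\otimes_RM$ is projective over $O$. By adjunction, $M$ is then stably orthogonal to all shifts of the modules \eqref{eq:gens}, and so $M$ is projective. The converse is clear. This proves (1).

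For (2), we show that the line bundles can be omitted from \eqref{eq:gens}. With a quasilogarithm, use the Koszul resolution of $k$ by the modules $Q\otimes\Lambda^i\mathfrak g^*$, where $\mathfrak g=\mathrm{Lie}(\bG)$, in place of Proposition \ref{prop:resolve}. Suppose instead that $m=|\Pic(\bG)|$ is prime to $p$. The bundle $\cL_\lambda^{m}$ is trivial, so by Rosenlicht's unit theorem its equivariant structure is given by a character. On the other hand, the equivariant structure of $\cL_\lambda|_H$ is given by a normalized unit of the local algebra $k[G]\otimes R$. Such a unit has $p$-power order. Therefore $\cL_\lambda|_H$ is $R$ twisted by a character.

In both cases $k$ lies in the thick subcategory generated by the $\Ind_O^{\tilde D}V$. If $\fp\in\Proj S$ were not in the image of $\iota$, then $\Ext^*_O(V,k)_\fp=0$ for all $V$. This would give $S_\fp=0$, which is absurd. So $\iota$ is surjective. The remaining assertions follow from Theorem \ref{thm:preimage}, since a module with no support in $\Proj S$ is projective.
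\end{proof}

For reductive groups the condition on the Picard group is exact.

\begin{thm}\label{thm:sharp}
Let $\bG$ be reductive and let $r\geq1$. The following are equivalent.
\begin{enumerate}
\item $\Psi_{\tilde D}$ is a homeomorphism onto $\Proj S$.
\item Every finite dimensional module $M$ with $\Pi(\tilde D)_M=\emptyset$ is projective.
\item $p\nmid|\Pic(\bG_{\bar k})|$.
\end{enumerate}
\end{thm}

\begin{proof}
The image of $\iota$ is closed, and each closed point of $\Proj S$ is the support of a finite dimensional module. So (1) and (2) are equivalent by Theorem \ref{thm:preimage}. Theorem \ref{thm:homeo} shows that (3) implies (1). We now take $k$ algebraically closed, assume that $p$ divides $|\Pic(\bG)|$, and show that $\iota$ is not surjective.

Let $\tilde\bG\to\bG$ be the central isogeny whose source is the product of the simply connected cover $\bG_{sc}$ of the derived group with the radical of $\bG$. The group $\Pic(\bG)$ is the character group of the kernel of $\bG_{sc}\to\bG$ \cite{FI}, so this kernel contains a copy of $\mu_p$. Choose a character of $\ker(\tilde\bG\to\bG)$ which is nontrivial on $\mu_p$. Let $\cL\subset k[\tilde\bG]$ be the corresponding eigenspace, a conjugation equivariant line bundle on $\bG$.

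Let $e_i,h_i,f_i$ be the Chevalley generators of $\mathrm{Lie}(\bG_{sc})$. The Lie algebra of $\mu_p$ is spanned by a nonzero central element $z=\sum n_ih_i$ with $n_i\in\mathbb F_p$. Let $I=\{i:n_i\neq0\}$. On each connected component of $I$, the vector $(n_i)$ lies in the kernel of the Cartan matrix modulo $p$ and has no zero entry. We claim that each component has type $A_{p-1}$.

For $p=2$, a connected diagram with at least two nodes has an end node $j$ whose neighbour $i$ has $\langle\alpha_j,\alpha_i^\vee\rangle$ odd. This would give $\alpha_j(z)\ne0$. For $p>2$, the Cartan matrix is singular only in type $A_m$ with $p\mid m+1$, and in type $E_6$ with $p=3$. In the first case the kernel is spanned by $(1,2,\dots,m)$, which forces $m=p-1$. In the second it is spanned by a vector vanishing at the branch node. This proves the claim.

Set $\tilde u=\sum_{i\in I}e_i$ and $\tilde w=\sum_{i\in I}n_if_i$, so that $[\tilde u,\tilde w]=z$. The element $\tilde u$ is nilpotent in a product of copies of $\mathfrak{sl}_p$, so $\tilde u^{[p]}=0$. Its image $u\in\mathrm{Lie}(\bG)$ is nonzero, and it defines a closed point $\fq$ of $\Proj H^\bu(G,k)$.

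The module $\cL|_G$ is an eigenspace in the coordinate algebra of the preimage of $G$ in $\tilde\bG$. It carries commuting left and right regular actions $\ell$ and $\rho$ of $\mathrm{Lie}(\tilde\bG)$, and $u$ acts as $\ell(\tilde u)+\rho(\tilde u)$. The commutator $[u,\rho(\tilde w)]=\rho(z)$ is a nonzero scalar. After rescaling, we have an operator $w$ with $[u,w]=1$. If $um=0$, then $u^{p-1}w^{p-1}m=(p-1)!\,m=-m$. Hence $\cL|_G$ is free over $k[u]/u^p$, and $\fq$ is not in its support as a $G$-module.

Now consider $M=\cL|_H$. It is free over $k[H/G]$, so
\[
\Ext^*_O(V,M)\cong H^*(G,V^*\otimes\cL|_G).
\]
This vanishes after localization at $\fq$. So $\supp\Res_OM$ has no point over $\fq$. However, $\Gamma_\fq k\otimes M\neq0$, because it is the image of $\Gamma_\fq k\otimes R\ne0$ under the autoequivalence $M\otimes_R-$. Thus $\supp M$ has a point over $\fq$. By Proposition \ref{prop:conseq}(3), that point is not in the image of $\iota$.
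\end{proof}

\section{Further remarks}\label{sec:remarks}

Sections \ref{sec:supp}--\ref{sec:crit} did not use a smooth ambient group. We close by applying them to pairs $(H,G)$ which need not have one.

Negron has proved that the double of every finite group scheme has finite type cohomology \cite[Thm 7.1]{N}. It follows that every $D(H,G)$ has finite type. Indeed, let $\Sigma=H\rtimes G$. Then $k[\Sigma]\#kG$ is a Hopf subalgebra of the double of $\Sigma$. The $G$-equivariant maps $H\to\Sigma\to\Sigma/G\cong H$ make $D(H,G)$ a retract of this augmented algebra, and finite generation passes to retracts. Negron's theorem is used only in this section.

\begin{prop}\label{prop:ext}
Let $N\subset H$ be a $G$-stable normal subgroup scheme. If $D(N,G)$ and $D(H/N,G)$ are stratified, then so is $D=D(H,G)$.
\end{prop}

\begin{proof}
We verify \eqref{eq:crit}. Let $D'=D(H/N,G)\subset D$, so that $\Ind_{D'}^Dk=k[N]$. Applying \eqref{eq:crit} to $D(N,G)$ and (K3) to $D\to D(N,G)$, we see that $\Gamma_{\fq_0}k$ lies in the ideal generated by
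\[
k[N]\otimes\Gamma_{\fq_0}k\ \cong\ \Ind\Res\Gamma_{\fq_0}k.
\]
It therefore lies in the ideal generated by the objects $N_i=\Ind(k\kos\fm_i)$, where $\fm_i$ runs over the closed points of $\Proj H^\bu(D',k)$ above $\fq_0$.

If $\fm_i\notin\supp\Res R$, then $R\otimes N_i\cong\Ind(\Res R\otimes k\kos\fm_i)$ is perfect. Otherwise $k\kos\fm_i\in\gen{\Res R}$, because $D'$ is stratified. In that case $N_i\in\gen{k[N]\otimes R}\subset\gen R$. Now apply Proposition \ref{prop:conn} with $M=R$.
\end{proof}

\begin{thm}\label{thm:solv}
Suppose that $H$ has a finite chain of $G$-stable normal subgroup schemes, from $1$ to $H$, with commutative successive quotients. Then $D(H,G)$ is stratified. In particular, the Drinfeld double of every solvable infinitesimal group scheme is stratified.
\end{thm}

\begin{proof}
If $H$ is commutative with Cartier dual $H^\vee$, then $D(H,G)$ is the group algebra of $H^\vee\rtimes G$, and Theorem \ref{thm:bikp} applies. The general case follows by induction from Proposition \ref{prop:ext}. For the double of a solvable group scheme, use its derived series.
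\end{proof}

\begin{question}
Does \eqref{eq:crit} hold for every action of an infinitesimal group scheme $G$ on an infinitesimal group scheme $H$?
\end{question}

By Theorem \ref{thm:crit}, a positive answer would give stratification for the double of every infinitesimal group scheme. By Proposition \ref{prop:ext}, it suffices to consider noncommutative $H$ of height one with no proper nontrivial $G$-stable normal subgroup scheme. We do not know the answer when $\mathrm{Lie}(H)$ is simple of Cartan type. Doubles of disconnected group schemes need a further argument, since Lemma \ref{lem:inj} fails for finite groups.

\end{document}
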